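# A trace proof of the adequacy theorem of Guralnick, Herzig, Taylor and Thorne

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a finite irreducible linear group in characteristic $p\ge 2(d+1)$ is adequate. The long part of the known proofs is the statement that the semisimple elements span the matrix algebra. We deduce it from a trace identity, a determinant identity and Serre's theorem on tensor products, without identifying the group and without the classification of finite simple groups. For the vanishing of $H^1$ we use Guralnick's complete reducibility theorem, as the original proof does.

## 1. Introduction

Let $k=\overline{\mathbb F}_p$. All modules are finite-dimensional over $k$. For a module $V$, write $\operatorname{ad}V=\operatorname{End}_k(V)$ with the conjugation action, and $\operatorname{ad}^0V$ for its trace-zero part. An element of a finite subgroup of $\mathrm{GL}(V)$ is semisimple exactly when its order is prime to $p$.

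**Theorem** ([GHTT, Theorem 9]). *Let $\Gamma\subset \mathrm{GL}(V)$ be a finite irreducible subgroup, and let $N$ be the subgroup generated by its elements of $p$-power order. Then $V$ is a semisimple $N$-module. Let $d$ be the maximal dimension of a simple $N$-submodule of $V$, and suppose that $p\ge 2(d+1)$. Then:*

*(i) $H^0(\Gamma,\operatorname{ad}^0V)=H^1(\Gamma,\operatorname{ad}^0V)=H^1(\Gamma,k)=0$;*

*(ii) the semisimple elements of $\Gamma$ span $\operatorname{ad}V$.*

*In particular, $\Gamma$ is adequate over any finite field $k_0\subset k$ that contains the eigenvalues of all its elements and satisfies $\Gamma\subset \mathrm{GL}_n(k_0)$, where $n=\dim V$.*

### Previous proofs

Guralnick, Herzig, Taylor and Thorne [GHTT] obtain (i) quickly from Guralnick's theorem (G), stated below. Almost all of their work goes into (ii):

1. They identify $N$ as a central product of groups of Lie type, using [G1, Theorem B] and hence the classification of finite simple groups.
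2. They lift $V$ to an algebraic group.
3. They construct a subgroup $H$ of order prime to $p$ with $\Gamma=NH$, and lift its action using truncated exponentials and automorphisms of Lie algebras.
4. They compare finite and algebraic tori and apply a density theorem for disconnected groups.

Guralnick, Herzig and Tiep [GHT1] proved (ii) under the weaker hypothesis $p>d$ and analysed the exceptions to (i) in that range; see also [GHT2]. Their proof is a much longer case analysis, again based on the classification. Guralnick [G2] proved (ii) without the classification for $p$-solvable groups when $p\nmid\dim V$. I know of no earlier proof of the full Theorem simpler than that of [GHTT].

### What is new

Steps 1–4 above, which comprise Lemmas 3–6, Proposition 7 and Lemma 8 of [GHTT], are replaced by two lemmas of linear algebra.

- **Lemma 1** is the main new idea. If $\operatorname{ad}V$ is semisimple and its simple summands have dimension prime to $p$, then the semisimple elements span it.
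- **Lemma 2** verifies the condition on dimensions by evaluating one determinant.

This proves (ii) for $p\ge 2d$. To my knowledge it is the first proof of (ii) in the range of the Theorem that does not use the classification.

Part (i) is still deduced from (G), and so still depends on the classification. The only gain there is that the structure theorem for $N$ is no longer needed. Even for the vanishing of $H^1(\Gamma,k)$, Guralnick [G2, §4] notes that he has no classification-free proof. Section 5, which is not needed for the Theorem, removes (G) as well when $p>2n^3$. The corresponding remark in [GHTT] has an ineffective bound, though one depending only on $d$.

### Results quoted

Besides the theorems of Schur, Wedderburn, Maschke and Clifford and basic group cohomology, the proof uses three results. The first two come from papers that [GHTT] also relies on. Nothing proved in [GHTT] or its sequels is used.

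**(S)** (Serre [S]; classification-free.) If $X,Y$ are semisimple representations of a group over $k$ and $\dim X+\dim Y<p+2$, then $X\otimes Y$ is semisimple.

**(G)** (Guralnick [G1, Theorem A]; used only for (i).) If a finite subgroup of $\mathrm{GL}(E)$ has no nontrivial normal $p$-subgroup and $\dim E\le p-2$, then it acts semisimply on $E$.

**(Y)** (Young symmetrizers and the hook formula [FH, Lemma 4.26 and (4.12)].) Let $R$ and $C$ be the row and column groups of a Young diagram. In the integral group ring of the symmetric group on its boxes, put
$$y=\sum_{r\in R,\ c\in C}\operatorname{sgn}(c)\,rc.$$
Then $y^2=hy$, where $h$ is the product of the hook lengths.

## 2. The trace argument

**Lemma 1.** *Let $\Gamma\subset\mathrm{GL}(V)$ be finite and irreducible. Suppose that $A=\operatorname{ad}V$ is semisimple and that every simple submodule of $A$ has dimension prime to $p$. Then the semisimple elements of $\Gamma$ span $A$.*

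*Proof.* Write $\operatorname{tr}$ for traces on $V$ and $\operatorname{Tr}$ for traces on $A$.

The span of the semisimple elements is a submodule of $A$. Suppose it is proper. Then there is a $\Gamma$-equivariant projection $\pi$ of $A$ onto a simple submodule $U$ such that $\pi(s)=0$ for every semisimple $s\in\Gamma$.

There are two $\mathrm{GL}(V)$-equivariant isomorphisms $A\otimes A\to\operatorname{End}_k(A)$. One sends $a\otimes b$ to $x\mapsto\operatorname{tr}(bx)a$, and the other sends it to $x\mapsto bxa$. We may therefore write
$$\pi(x)=\sum_i\operatorname{tr}(b_ix)\,a_i\qquad\text{and define}\qquad\theta(x)=\sum_i b_i\,x\,a_i,$$
and $\theta$ is again $\Gamma$-equivariant. By Schur's lemma $A^\Gamma=k\cdot1$, so $\theta(1)=\kappa\cdot1$ for some $\kappa\in k$.

The operator $x\mapsto bxa$ has trace $\operatorname{tr}(b)\operatorname{tr}(a)$. Hence, for $g\in\Gamma$,
$$\operatorname{Tr}\big(\operatorname{Ad}(g)\,\theta\big)=\sum_i\operatorname{tr}(gb_i)\operatorname{tr}(a_ig^{-1})=\operatorname{tr}\big(\pi(g)\,g^{-1}\big).\tag{1}$$

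The right side vanishes when $g$ is semisimple. The left side depends only on the semisimple part of $g$. Indeed, let $g=su$ be the Jordan decomposition, so that $s$ and $u$ are powers of $g$. Then
$$\operatorname{Ad}(g)\theta-\operatorname{Ad}(s)\theta=(\operatorname{Ad}(u)-1)\operatorname{Ad}(s)\,\theta$$
is nilpotent, because the three factors commute and the first is nilpotent.

So (1) vanishes for every $g\in\Gamma$. By linearity, $\operatorname{Tr}(r\theta)=0$ for every $r$ in the image of $k[\Gamma]$ in $\operatorname{End}_k(A)$. Since $A$ is semisimple, this image contains the projection onto the isotypic component $A^\Gamma=k\cdot 1$. Taking $r$ to be that projection gives $\kappa=0$. But then, in $k$,
$$\dim U=\operatorname{Tr}\pi=\sum_i\operatorname{tr}(b_ia_i)=\operatorname{tr}\theta(1)=0,$$
contrary to hypothesis. ∎

## 3. Dimensions of summands of a tensor product

**Lemma 2.** *Let $X,Y$ be representations of a group $G$ over $k$, of dimensions $a,b\ge1$ with $a+b\le p$. Then every simple direct summand $U$ of $M=X\otimes Y$ has dimension prime to $p$.*

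*Proof.* We first show that the determinant of $M$ splits off from $M^{\otimes ab}$.

Index the tensor factors by the boxes of the rectangle $D=\{1,\dots,a\}\times\{1,\dots,b\}$, with row group $R$ and column group $C$. Choose bases $(x_i)$ of $X$ and $(y_j)$ of $Y$, and put $m_{(i,j)}=x_i\otimes y_j$. Define a vector $\omega\in M^{\otimes ab}$ and a linear form $\lambda$ on $M^{\otimes ab}$ by
$$\omega=\sum_{\sigma\in \operatorname{Sym}(D)}\operatorname{sgn}(\sigma)\bigotimes_{\delta\in D}m_{\sigma(\delta)},$$
$$\lambda\Big(\bigotimes_{(i,j)\in D}(v_{ij}\otimes w_{ij})\Big)=\prod_{j=1}^b\det(v_{1j},\dots,v_{aj})\ \prod_{i=1}^a\det(w_{i1},\dots,w_{ib}).$$
For $f\in\operatorname{End}_k(M)$ and $g\in G$ we have
$$f^{\otimes ab}\omega=\det(f)\,\omega,\qquad \lambda\circ g^{\otimes ab}=\det(g|X)^b\det(g|Y)^a\,\lambda=\det(g|M)\,\lambda.\tag{2}$$

Consider the term of $\lambda(\omega)$ indexed by $\sigma$. The first product of determinants is nonzero exactly when $\sigma$ sends the boxes of each column to distinct rows. This means that $\sigma=rc$ with $r\in R$ and $c\in C$, and the product then equals $\operatorname{sgn}(c)$. Likewise the second product is nonzero exactly when $\sigma=c'r'$ with $c'\in C$ and $r'\in R$, and it then equals $\operatorname{sgn}(r')$. These factorizations are unique because $R\cap C=1$. Therefore
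$$\lambda(\omega)=\sum_{rc=c'r'}\operatorname{sgn}(c)\operatorname{sgn}(c').$$
This is the coefficient of the identity in the square of the Young symmetrizer $y$ of $D$. By (Y), it is the product of the hook lengths of $D$. Each hook length is at most $a+b-1<p$, so
$$\lambda(\omega)\ne0.\tag{3}$$

Now let $e\in\operatorname{End}_G(M)$ be a projection onto $U$, and put $f=1-e$. Then $\det f=0$, so $f^{\otimes ab}\omega=0$. Number the tensor factors $1,\dots,ab$, and for $z\in\operatorname{End}_k(M)$ set
$$\ell_t(z)=\lambda\Big(\big(f^{\otimes(t-1)}\otimes z\otimes1^{\otimes(ab-t)}\big)\,\omega\Big),\qquad 1\le t\le ab.$$
The sum $\sum_t\ell_t(e)$ telescopes to $\lambda(\omega)-\lambda(f^{\otimes ab}\omega)=\lambda(\omega)$. By (3), $\ell_t(e)\ne0$ for some $t$.

By (2), the linear form $\ell_t$ is invariant under conjugation by $G$. Hence $\ell_t(z)=\operatorname{tr}_M(qz)$ for some $q\in\operatorname{End}_G(M)$. By Schur's lemma $eqe=\mu e$ for a scalar $\mu$. Thus
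$$0\ne\ell_t(e)=\operatorname{tr}_M(eqe)=\mu\dim U.\qquad∎$$

Detecting dimensions prime to $p$ by traces is an idea of Benson and Carlson [BC]. Determinant identities closely related to (3) are studied by Brown [Br]. I claim no novelty for (3) itself.

## 4. Proof of the Theorem

The subgroup $N$ is normal and has index prime to $p$. By Clifford's theorem $V=\bigoplus_i W_i$, where the $W_i$ are simple $N$-modules, all of dimension $d$. As an $N$-module,
$$\operatorname{ad}V=\bigoplus_{i,j}W_i^*\otimes W_j.\tag{4}$$

We use the following observation twice.

$(*)$ *If a simple $\Gamma$-module $U$ has a simple $N$-submodule $U_0$ with $p\nmid\dim U_0$, then $p\nmid\dim U$.*

To see this, let $e$ be an $N$-equivariant projection of $U$ onto $U_0$, which exists by Clifford's theorem. The operator $\sum_{\gamma\in\Gamma/N}\gamma e\gamma^{-1}$ is a scalar by Schur's lemma. Its trace is $[\Gamma:N]\dim U_0\neq0$ in $k$, so $p\nmid\dim U$.

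**Proof of (ii).** Only $p\ge2d$ is needed here. By (S) and Lemma 2, each summand in (4) is a direct sum of simple $N$-modules of dimension prime to $p$. Averaging over $\Gamma/N$, as in Maschke's theorem, shows that $\operatorname{ad}V$ is a semisimple $\Gamma$-module. By $(*)$, its simple submodules have dimension prime to $p$. Lemma 1 now gives (ii).

**Proof of (i).** By $(*)$, $p\nmid\dim V$. So $\operatorname{ad}V=k\oplus\operatorname{ad}^0V$, and $H^0(\Gamma,\operatorname{ad}^0V)=0$ by Schur's lemma. It remains to prove that $H^1(\Gamma,\operatorname{ad}V)=0$. Restriction to $N$ is injective on cohomology, so by (4) it suffices to show that $\operatorname{Ext}^1_N(W_i,W_j)=0$ for all $i,j$.

We first check that $N$ has no composition factor of order $p$. Filter $N$ by the kernels of its actions on $W_1\oplus\dots\oplus W_i$. The $i$-th quotient is a normal subgroup of the image $N_i$ of $N$ in $\mathrm{GL}(W_i)$. A composition factor of order $p$ would therefore give a subnormal subgroup $K$ of some $N_i$ and a surjective homomorphism $\chi:K\to\mathbb F_p$.

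By Clifford's theorem, $W_i$ is a faithful semisimple $K$-module, so $K$ has no nontrivial normal $p$-subgroup. Let $K$ act on $k^2$ through $\left(\begin{smallmatrix}1&\chi\\0&1\end{smallmatrix}\right)$. Then $W_i\oplus k^2$ is faithful, not semisimple, and of dimension $d+2$. Since $p\ge 2d+2\ge4$ is odd, we have $p\ge2d+3\ge d+4$. This contradicts (G).

Now let $E$ be an extension of the $N$-module $W_i$ by $W_j$. The image of $N$ in $\mathrm{GL}(E)$ has no composition factor of order $p$, and hence no nontrivial normal $p$-subgroup. Since $\dim E=2d\le p-2$, the extension splits by (G). This proves (i).

**Adequacy.** The vanishing statements (i) descend to $k_0$, because cohomology commutes with extension of scalars. The remaining condition in Thorne's definition concerns a simple $k_0[\Gamma]$-submodule $W$ of the trace-zero matrices. It asks for $g\in\Gamma$ and an eigenvalue $\alpha$ of $g$ with $\operatorname{tr}(e_{g,\alpha}W)\ne0$, where $e_{g,\alpha}$ is the projection onto the generalized $\alpha$-eigenspace.

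Take $0\ne w\in W$. By (ii), $\operatorname{tr}(gw)\ne0$ for some semisimple $g\in\Gamma$. Since $g=\sum_\alpha\alpha\, e_{g,\alpha}$, some $\operatorname{tr}(e_{g,\alpha}w)$ is nonzero. The Theorem is proved. ∎

## 5. Complement: avoiding (G) for large $p$

Above, (G) served only to show that $H^1(\Gamma,\operatorname{ad}V)=0$. The next result therefore makes the whole Theorem classification-free for $p>2n^3$. It combines the one-parameter subgroups of Nori [N] and Serre [S] with the principle, familiar from work of Mazur and Carayol, that traces determine deformations of an irreducible representation.

**Proposition 3.** *Let $\Gamma\subset\mathrm{GL}(V)$ be finite and irreducible, with $n=\dim V$ and $p>2n^3$. Then $H^1(\Gamma,\operatorname{ad}V)=0$.*

*Proof.* Put $A=\operatorname{ad}V$ and let $c:\Gamma\to A$ be a cocycle. Then $\rho(g)=(1+\varepsilon c(g))g$ is a representation over $k[\varepsilon]/(\varepsilon^2)$. The $\varepsilon$-part of its trace is $\varphi(g)=\operatorname{tr}(c(g)g)$. If $g$ is semisimple, then $c$ is a coboundary on $\langle g\rangle$, so $\varphi(g)=0$.

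*Step 1: it suffices to show that $\varphi=0$.* Suppose that $\varphi=0$. The $k$-span $B$ of $\rho(\Gamma)$ is an algebra that maps onto $A$ and has all its traces in $k$. If $\varepsilon a\in B$, then $\operatorname{tr}(ax)=0$ for all $x\in A$, so $a=0$. Hence $B=\{x+\varepsilon\,\partial x:x\in A\}$ for a derivation $\partial$ of $A$. Every derivation of $A$ is inner, so $c$ is a coboundary.

*Step 2: a parametrization.* For unipotent $u\in\Gamma$ and $t\in k$, put $u^t=\sum_{i<n}\binom ti(u-1)^i$. By [Bo, Proposition 2.2], these one-parameter groups generate a closed connected group $H$, which is a product of finitely many of them. After adding factors, we obtain a map
$$w(t_1,\dots,t_m)=u_1^{t_1}\cdots u_m^{t_m}\quad\text{with}\quad w(k^m)=H,\quad w(\mathbb F_p^m)=N.$$
The group $\Gamma$ normalizes $H$. The fixed space of the unipotent radical of $H$ is nonzero and $\Gamma$-stable, so $H$ is reductive.

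*Step 3: a discriminant.* Fix $\gamma\in\Gamma$. For $x\in\gamma H$, let $\nu(x)$ be the algebraic multiplicity of the eigenvalue $1$ of $\operatorname{Ad}x$ on $A$. Let $\nu_0$ be its minimum on $\gamma H$. Let $\psi(x)$ be the coefficient of $T^{\nu_0}$ in $\det(T+1-\operatorname{Ad}x)$. Thus $\psi(x)\ne0$ exactly when $\nu(x)=\nu_0$.

We claim that $\psi(x)=0$ if $x\in\gamma N$ has Jordan decomposition $x=su$ with $u\ne1$. Note that $s\in\gamma H$. The connected fixed group of an automorphism of order prime to $p$ of a reductive group is reductive [CGP, Proposition A.8.12]. So $C_H(s)^\circ$ is reductive, and it contains every $u^t$.

A maximal torus $S$ of $C_H(s)^\circ$ is its own centralizer in that group, so $u$ does not centralize $S$. For generic $z\in S$, the commutant of $sz$ in $A$ is the common commutant of $s$ and $S$, which omits $u$. Hence $\nu_0\le\nu(sz)<\nu(s)=\nu(x)$, proving the claim. Consequently $\varphi\psi=0$ on $\gamma N$.

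*Step 4: degrees.* The polynomial $\psi(\gamma w(t))$ is nonzero and has degree at most $2n^2(n-1)$ in each $t_i$. Since $(\rho(u_i)-1)^{2n}=0$, the function $\varphi(\gamma w(t))$ on $\mathbb F_p^m$ is given by a polynomial of degree at most $2n-1$ in each $t_i$.

The product of these two polynomials vanishes on $\mathbb F_p^m$ and has degree less than $p$ in each variable. It is therefore the zero polynomial, so $\varphi=0$ on $\gamma N$. As $\gamma$ was arbitrary, $\varphi=0$. ∎
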